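\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cemph}[1]{\emph{\color{red}#1}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CX{\mathcal{X}}
\newcommand\ms[1]{\mathcal{M}_s^{#1}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A short proof of the Ader decomposition for affinely-optimal positions of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}%
\footnotetext{2020 \textit{Mathematics Subject Classification.} Primary 52A40; Secondary 46B20, 52A21.}%
\footnotetext{\textit{Key words and phrases.} Banach--Mazur distance, Ader decomposition, John decomposition, Distance ellipsoids.}}

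\begin{abstract}
Grundbacher and Kobos showed that if no linear transformation of $K$ improves the ratio $\frac{R}{r}$ in a chain of convex bodies $rL_1+c \subseteq K \subseteq RL_2+d$, then the contact pairs of the chain admit a John-type decomposition. They also proved the converse when $K$ is a Euclidean ball. We give short, self-contained proofs of both theorems, with the same bounds on the number of contact pairs. Existence follows from one separation argument and Carath\'eodory's theorem, without limits of contact pairs or Kirchberger-type results. The converse, previously derived from a theorem on means of non-concentric ellipsoids, follows from the inequality $T+T^{-1} \succeq 2I_n$ for positive definite matrices. Its equality case yields the non-symmetric version of Maurey's theorem on distance ellipsoids.
\end{abstract}

\section{Introduction and Results}

When one \cemph{convex body} (a compact convex subset of $\R^n$ with interior points) is placed optimally inside another, the optimality is usually reflected by finitely many points at which the two touch. The model result concerns the \cemph{Euclidean unit ball} $\B^n$. It has the largest volume among the ellipsoids in a convex body $K \supseteq \B^n$ exactly when
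\[
	\sum_{i=1}^N \lambda_i u^i (u^i)^T = I_n
	\quad\text{and}\quad
	\sum_{i=1}^N \lambda_i u^i = 0
\]
for some $u^i \in \bd(K) \cap \bd(\B^n)$ and $\lambda_i>0$; see John \cite{john} for necessity and Ball \cite{ball} for sufficiency. Here $I_n$ is the identity matrix, and $\bd$ and $\inte$ stand for \cemph{boundary} and \cemph{interior}. Gordon, Litvak, Meyer, and Pajor \cite{glmp} proved a corresponding necessary condition for arbitrary pairs of convex bodies.

This paper deals with positions that optimize a ratio of dilation factors in place of a volume. Let $K,L_1,L_2 \subseteq \R^n$ be convex bodies, $c,d \in \R^n$, and $r,R>0$. Following \cite{gk}, we call the chain
\begin{equation}
\label{eq:chain}
	rL_1+c \subseteq K \subseteq RL_2+d
\end{equation}
\cemph{affinely-optimal} if there is no chain $r'L_1+c' \subseteq T(K) \subseteq R'L_2+d'$ with $T$ linear, $c',d' \in \R^n$, $r',R'>0$, and $\frac{R'}{r'}<\frac{R}{r}$. For $L_1=L_2=L$, the optimal ratio is the \cemph{Banach--Mazur distance} $d_{BM}(K,L)=d_{BM}(L,K)$, for which we refer to the survey \cite{lassakszarek}.

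Contact conditions for this problem go back to Ader \cite{ader}, who treated the distance from a symmetric body in $\R^3$ to the ball. Grundbacher and Kobos \cite{gksym} extended his characterization to every dimension and put it in the form of a decomposition. Another proof for symmetric bodies in the plane is given in \cite{bin}. For two arbitrary symmetric bodies, slightly weaker necessary conditions occur in the work of Lewis \cite{lewis}, as explained in \cite[Remark~2.1]{gksym}.

The following main theorem of \cite{gk} needs neither symmetry nor regularity. A \cemph{contact pair} of two nested convex bodies consists of a common boundary point and a non-zero outer normal of the larger body at that point. The contact pairs of the first inclusion in \eqref{eq:chain} are called \cemph{inner}, and those of the second \cemph{outer}. We use the same words for the points themselves.

\begin{theorem}[{\cite[Theorem~1.4]{gk}}]
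\label{thm:general}
Suppose that the chain \eqref{eq:chain} is affinely-optimal and that $0 \in \inte(L_1) \cap \inte(L_2)$.
\begin{enumerate}[(i)]
\item Given $A \in \R^{n \times n}$ and $v,w \in \R^n$, one can find an inner contact pair $(y,a)$ and an outer contact pair $(z,b)$ with
\[
	\langle a, Ay+v \rangle \leq \langle b, Az+w \rangle
	\quad\text{and}\quad
	\langle a, y-c \rangle = \langle b, z-d \rangle = 1.
\]
\item For some $N,M \geq 1$, there are inner contact pairs $(y^i,a^i)_{i=1}^N$, outer contact pairs $(z^j,b^j)_{j=1}^M$, and weights $\lambda_i,\mu_j>0$ with
\begin{equation}
\label{eq:ader}
	\sum_{i=1}^N \lambda_i y^i (a^i)^T = \sum_{j=1}^M \mu_j z^j (b^j)^T,
	\qquad
	\sum_{i=1}^N \lambda_i a^i = \sum_{j=1}^M \mu_j b^j = 0.
\end{equation}
\end{enumerate}
Any such data satisfy $\sum_i \lambda_i \langle y^i,a^i \rangle = \sum_j \mu_j \langle z^j,b^j \rangle$, and one can arrange that $N+M \leq (n+1)^2$.
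\end{theorem}

The identities \eqref{eq:ader} are known as an \cemph{Ader decomposition}. They do not imply optimality in general, but they do for the distance to the ball. Below, $\ms{n}$ is the space of \cemph{real symmetric $n \times n$ matrices}.

\begin{theorem}[{\cite[Theorem~1.5]{gk}}]
\label{thm:distance}
For a convex body $K$ with $r\B^n+c \subseteq K \subseteq R\B^n+d$, where $R \geq r>0$, the following are equivalent.
\begin{enumerate}[(i)]
\item $d_{BM}(K,\B^n)=\frac{R}{r}$.
\item Given $A \in \ms{n}$ and $v,w \in \R^n$, one can find an inner contact point $y$ and an outer contact point $z$ with
\[
	\left\langle \frac{y-c}{r}, A\,\frac{y-c}{r}+v \right\rangle
	\leq \left\langle \frac{z-d}{R}, A\,\frac{z-d}{R}+w \right\rangle.
\]
\item For some $N,M \geq 1$, there are inner contact points $y^1,\ldots,y^N$, outer contact points $z^1,\ldots,z^M$, and weights $\lambda_i,\mu_j>0$ with
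\begin{gather*}
	\sum_{i=1}^N \lambda_i (y^i-c)(y^i-c)^T = \sum_{j=1}^M \mu_j (z^j-d)(z^j-d)^T,
	\\
	\sum_{i=1}^N \lambda_i (y^i-c) = \sum_{j=1}^M \mu_j (z^j-d) = 0.
\end{gather*}
\end{enumerate}
Any such weights satisfy $r^2\sum_i \lambda_i = R^2\sum_j \mu_j$, and one can arrange that $N+M \leq \frac{n(n+5)}{2}+1$.
\end{theorem}

This is a special case of a statement in which the ball lies between two unrelated bodies.

\begin{theorem}[{\cite[Theorem~1.6]{gk}}]
\label{thm:ball}
For a chain \eqref{eq:chain} with $K=\B^n$, the following are equivalent.
\begin{enumerate}[(i)]
\item The chain is affinely-optimal.
\item Given $A \in \ms{n}$ and $v,w \in \R^n$, one can find an inner contact point $y$ and an outer contact point $z$ with $\langle y,Ay+v \rangle \leq \langle z,Az+w \rangle$.
\item For some $N,M \geq 1$, there are inner contact points $y^1,\ldots,y^N$, outer contact points $z^1,\ldots,z^M$, and weights $\lambda_i,\mu_j>0$ with
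\begin{equation}
\label{eq:ader_ball}
	\sum_{i=1}^N \lambda_i y^i (y^i)^T = \sum_{j=1}^M \mu_j z^j (z^j)^T,
	\qquad
	\sum_{i=1}^N \lambda_i y^i = \sum_{j=1}^M \mu_j z^j = 0.
\end{equation}
\end{enumerate}
Any such weights satisfy $\sum_i \lambda_i = \sum_j \mu_j$, and one can arrange that $N+M \leq \frac{n(n+5)}{2}+1$.
\end{theorem}

Our purpose is to simplify the proofs of these theorems. The only earlier proofs we know of are those in \cite{gk}. There, Theorem~\ref{thm:general} is obtained in three stages. For (i), two boundary points and two normals are chosen along a family of perturbations, compared through gauge estimates, and shown to have subsequential limits that form contact pairs. A separation lemma relative to a subspace then gives (ii). Finally, an extension of Kirchberger's theorem bounds $N+M$.

The proof in Section~\ref{sec:existence} needs none of these stages. We apply ordinary separation to \emph{all} pairs of a point and a supporting hyperplane, touching or not, and record the gap between the two as an extra coordinate. A separating functional is then nothing but a pair of strict inclusions, and these contradict optimality by taking convex combinations. Hence zero is a convex combination of our vectors. Since gaps are non-negative, only contact pairs can take part in it. This is (ii), and (i) follows by averaging.

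The longest argument in \cite{gk} is the one for sufficiency in Theorem~\ref{thm:ball}. To control the translations, it develops a theory of means of non-concentric ellipsoids \cite[Section~4]{gk} and then perturbs along these means. In Section~\ref{sec:ellipsoids}, we test a competing ellipsoid directly against the decomposition. The translations enter linearly and cancel, leaving only the inequality $x+x^{-1} \geq 2$ for $x>0$. In Section~\ref{sec:application}, the equality case recovers the uniqueness results for which \cite{gk} also uses mean ellipsoids.

Several ingredients are borrowed. Separation followed by Carath\'eodory's theorem is the classical route to John's theorem \cite{john,ball,gruberschuster}, and the extra coordinate is the homogenization familiar from theorems of the alternative for linear inequalities. The perturbation $I_n+\varepsilon A$ is Ader's (see \cite[Section~2]{gksym}). Giving each translation its own block of coordinates appears in the proof of \cite[Lemma~2.1]{gk}. Proving sufficiency by averaging support inequalities follows Ball's treatment of the John ellipsoid \cite{ball}. No result of these papers is assumed below.

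\section{Existence of the Decomposition for Arbitrary Convex Bodies}
\label{sec:existence}

In this section we prove Theorem~\ref{thm:general}. We rely on two textbook facts about a compact subset $\CX$ of an $m$-dimensional real vector space and its \cemph{convex hull} $\conv(\CX)$; see \cite[Sections~1.1 and~1.3]{schneider}. If $0 \notin \conv(\CX)$, then some linear functional is positive on $\CX$ (separation). If $0 \in \conv(\CX)$, then $0$ is a convex combination of at most $m+1$ points of $\CX$ (Carath\'eodory's theorem).

The \cemph{support function} of a convex body $K$ is $h_K(a)=\max_{x \in K}\langle a,x \rangle$. A point $x$ lies in $\inte(K)$ if and only if $\langle a,x \rangle<h_K(a)$ for all unit vectors $a$. For a chain \eqref{eq:chain}, we abbreviate
\[
	C=rL_1+c \quad\text{and}\quad D=RL_2+d.
\]
Optimality enters only through the following observation.

\begin{lemma}
\label{lem:linear}
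If \eqref{eq:chain} is affinely-optimal, then no $A \in \R^{n \times n}$ and $v,w \in \R^n$ satisfy
\begin{equation}
\label{eq:strict}
	(I_n-A)C-v \subseteq \inte(K)
	\quad\text{and}\quad
	(I_n+A)K+w \subseteq \inte(D).
\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{eq:strict}. Fix $\varepsilon \in (0,1)$ so small that $T=I_n+\varepsilon A$ is invertible and $(I_n-AT^{-1})C-v \subseteq K$. This is possible because $C$ is compact and $AT^{-1} \to A$ as $\varepsilon \to 0$. Since $T^{-1}=I_n-\varepsilon AT^{-1}$, convexity gives, for $y \in C \subseteq K$ and $z \in K \subseteq D$,
\begin{align*}
	T^{-1}y-\varepsilon v &= (1-\varepsilon)y+\varepsilon\big((I_n-AT^{-1})y-v\big) \in K,
	\\
	Tz+\varepsilon w &= (1-\varepsilon)z+\varepsilon\big((I_n+A)z+w\big) \in \inte(D).
\end{align*}
Thus $rL_1+c-\varepsilon Tv \subseteq T(K) \subseteq \inte(RL_2)+d-\varepsilon w$. As $T(K)$ is compact, the last inclusion persists when $R$ is slightly decreased. This contradicts optimality.
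\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\CX \subseteq \R \times \R^{n \times n} \times \R^n \times \R^n$ be the compact set of all points
\[
	\big(h_K(a)-\langle a,y \rangle,\ ya^T,\ a,\ 0\big)
	\quad\text{and}\quad
	\big(h_D(b)-\langle b,z \rangle,\ -zb^T,\ 0,\ -b\big),
\]
where $y \in C$, $z \in K$, and $a,b$ are unit vectors. The first coordinate is non-negative. It vanishes exactly when $(y,a)$ is an inner contact pair, respectively when $(z,b)$ is an outer one.

Suppose that $0 \notin \conv(\CX)$. Then some linear functional
\[
	(t,X,p,q) \mapsto \tau t+\tr(AX)+\langle v,p \rangle+\langle w,q \rangle
\]
is positive on $\CX$. It stays positive if $\tau$ is increased, so we may assume that $\tau>0$ and, after scaling, that $\tau=1$. Positivity now says that
\[
	\langle a,y-Ay-v \rangle<h_K(a)
	\quad\text{and}\quad
	\langle b,z+Az+w \rangle<h_D(b)
\]
for all $y \in C$, $z \in K$, and unit vectors $a,b$. This is \eqref{eq:strict}, which Lemma~\ref{lem:linear} excludes.

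Hence $0$ is a convex combination of points of $\CX$ with positive weights. These points must all have first coordinate zero. So they come from contact pairs, and they lie in a subspace of dimension $n^2+2n$. By Carath\'eodory's theorem, at most $(n+1)^2$ of them suffice. The last three coordinates of the combination give \eqref{eq:ader} with $1 \leq N+M \leq (n+1)^2$.

Taking traces in \eqref{eq:ader} yields $\sum_i \lambda_i \langle y^i,a^i \rangle = \sum_j \mu_j \langle z^j,b^j \rangle$. Since the weighted sums of the normals vanish, we also have
\begin{equation}
\label{eq:trace}
	\sum_{i=1}^N \lambda_i \langle a^i,y^i-c \rangle = \sum_{j=1}^M \mu_j \langle b^j,z^j-d \rangle.
\end{equation}
Every summand is positive, because $c \in \inte(K)$ and $d \in \inte(D)$. Therefore neither sum is empty, and (ii) is proved.

For (i), rescale the normals so that $\langle a^i,y^i-c \rangle=\langle b^j,z^j-d \rangle=1$, and rescale the weights inversely. By \eqref{eq:trace}, we may then assume $\sum_i \lambda_i=\sum_j \mu_j=1$. If $S$ denotes the matrix in \eqref{eq:ader}, then
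\begin{equation}
\label{eq:average}
	\sum_{i=1}^N \lambda_i \langle a^i,Ay^i+v \rangle = \tr(AS) = \sum_{j=1}^M \mu_j \langle b^j,Az^j+w \rangle
\end{equation}
for all $A,v,w$. Consequently, $\min_i \langle a^i,Ay^i+v \rangle \leq \max_j \langle b^j,Az^j+w \rangle$.
\end{proof}

\section{Characterization of Optimality in the Euclidean Case}
\label{sec:ellipsoids}

We first prove Theorem~\ref{thm:ball}, from which Theorem~\ref{thm:distance} follows by a change of notation. Note that the normal in any contact pair of $C \subseteq \B^n \subseteq D$ is an outer normal of $\B^n$, hence a positive multiple of the contact point. In particular, $h_D(z)=1$ for each outer contact point $z$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
All contact points are unit vectors, so taking traces in \eqref{eq:ader_ball} gives $\sum_i \lambda_i=\sum_j \mu_j$. Whenever (iii) holds, we normalize both sums to $1$ and write $S$ for the matrix in \eqref{eq:ader_ball}.

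\emph{(i) implies (iii).} Translations of $L_1$ and $L_2$ can be absorbed into $c$ and $d$, so we may assume $0 \in \inte(L_1) \cap \inte(L_2)$. Now \eqref{eq:ader}, written with unit normals, is \eqref{eq:ader_ball}.

\emph{(iii) implies (i).} Take a competing chain with factors $r',R'$ and multiply it by $\frac{r}{r'}$. It assumes the form
\begin{equation}
\label{eq:competitor}
	C+s \subseteq T(\B^n) \subseteq \rho D+t,
	\qquad \rho=\frac{R'/r'}{R/r},
\end{equation}
with $s,t \in \R^n$ and $T$ linear. We must show that $\rho \geq 1$. The map $T$ is invertible since $C$ has interior points. By polar decomposition, we may take it symmetric and positive definite without changing $T(\B^n)$. From $T^{-1}(y^i+s) \in \B^n$ and $Tz^j-t \in \rho D$ we obtain
\begin{equation}
\label{eq:tests}
	\langle y^i,T^{-1}(y^i+s) \rangle \leq 1
	\quad\text{and}\quad
	\langle z^j,Tz^j-t \rangle \leq \rho.
\end{equation}
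Average these inequalities with the weights $\lambda_i$ and $\mu_j$, respectively. By \eqref{eq:ader_ball}, the terms containing $s$ and $t$ vanish, leaving $\tr(T^{-1}S) \leq 1$ and $\tr(TS) \leq \rho$. All eigenvalues of the symmetric matrix $T+T^{-1}$ are at least $2$, so
\begin{equation}
\label{eq:key}
	1+\rho \geq \tr\big((T+T^{-1})S\big) = \sum_{i=1}^N \lambda_i \langle y^i,(T+T^{-1})y^i \rangle \geq 2.
\end{equation}

\emph{(iii) implies (ii).} Use \eqref{eq:average} with $a^i=y^i$ and $b^j=z^j$.

\emph{(ii) implies (iii), with the bound on $N+M$.} The points $(yy^T,y,0)$ and $(-zz^T,0,-z)$, for inner contact points $y$ and outer contact points $z$, form a compact subset of $\ms{n} \times \R^n \times \R^n$. This space has dimension $\frac{n(n+5)}{2}$. A linear functional positive on the set would provide $A \in \ms{n}$ and $v,w \in \R^n$ with $\langle y,Ay+v \rangle>0>\langle z,Az+w \rangle$ for all such $y,z$, contrary to (ii). So $0$ is a convex combination of at most $\frac{n(n+5)}{2}+1$ of these points, which is \eqref{eq:ader_ball}. Both kinds of points occur because $\sum_i \lambda_i=\sum_j \mu_j$.
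\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Apply Theorem~\ref{thm:ball} with $L_1=L_2=K$ to the chain
\[
	\tfrac{1}{R}(K-d) \subseteq \B^n \subseteq \tfrac{1}{r}(K-c),
\]
which is affinely-optimal exactly when $d_{BM}(K,\B^n)=\frac{R}{r}$. Its inner and outer contact points are $\frac{z-d}{R}$ and $\frac{y-c}{r}$, respectively, where $z$ is an outer and $y$ an inner contact point of the original chain. Condition (ii) of Theorem~\ref{thm:ball} for $(-A,-w,-v)$ is thus condition (ii) of Theorem~\ref{thm:distance} for $(A,v,w)$. The conditions (iii) and the final assertions correspond once $\frac{z^j-d}{R}$ is given the weight $R^2\mu_j$ and $\frac{y^i-c}{r}$ the weight $r^2\lambda_i$.
\end{proof}

\section{Application to the Uniqueness of Distance Ellipsoids}
\label{sec:application}

We finish by examining equality in \eqref{eq:key}. Ellipsoids $E \subseteq K \subseteq F$ form a \cemph{pair of distance ellipsoids} for $K$ if $F$ is a translate of $d_{BM}(K,\B^n)E$. After a linear transformation of $K$, one such pair consists of balls, the inner one of radius $1$. In this normalization, the next statement combines \cite[Lemma~6.2 and Theorem~6.3]{gk}, where it is proved by mean ellipsoids and induction on the dimension. Its second part extends a result on symmetric bodies attributed to Maurey (see \cite[Theorem~2.6]{gksym}).

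\begin{theorem}
Let $K$ be a convex body with $\B^n+c \subseteq K \subseteq R\B^n+d$ and $R=d_{BM}(K,\B^n)$.
\begin{enumerate}[(i)]
\item In every pair of distance ellipsoids for $K$, the outer one has center $d$.
\item There is an orthogonal projection $\pi$ onto a non-zero subspace $U$ such that, within $U$, we have $d_{BM}(\pi(K),\B^n \cap U)=R$ and $\pi(K)$ has exactly one pair of distance ellipsoids.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $C=\frac{1}{R}(K-d)$ and $D=K-c$, and take a decomposition \eqref{eq:ader_ball} for $C \subseteq \B^n \subseteq D$. Let $U$ be the range of its matrix $S$. This is the span of the $y^i$, and also that of the $z^j$.

Write an arbitrary pair of distance ellipsoids as $(T(\B^n)+c',\,RT(\B^n)+d')$ with $T$ symmetric and positive definite. Then \eqref{eq:competitor} holds with $\rho=1$, $s=\frac{1}{R}(d-d')$, and $t=c-c'$. This forces equality throughout \eqref{eq:tests} and \eqref{eq:key}. Since
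\[
	T+T^{-1}-2I_n=(T-I_n)T^{-1}(T-I_n),
\]
equality in \eqref{eq:key} gives $Ty^i=y^i$ for all $i$. Hence $T$ is the identity on $U$. By equality in \eqref{eq:tests}, the point $T^{-1}(y^1+s) \in \B^n$ equals $y^1$, so $s=0$, and moreover $\langle z^j,t \rangle=0$ for all $j$. Thus $d'=d$, which proves (i), and $c-c'$ is orthogonal to $U$. In particular, the pair is unique whenever the points of the decomposition span the ambient space.

Now let $\pi$ be the orthogonal projection onto $U$, so that $\pi(C) \subseteq \B^n \cap U \subseteq \pi(D)$. The unit vectors $y^i$ and $z^j$ are contact points of this chain too, because $y^i=\pi(y^i) \in \pi(C)$ and $\langle z^j,\pi(x) \rangle=\langle z^j,x \rangle \leq 1$ for $x \in D$. By Theorem~\ref{thm:ball}, the chain is affinely-optimal in $U$, that is, $d_{BM}(\pi(K),\B^n \cap U)=R$. The points of its decomposition span $U$, so the preceding paragraph, applied in $U$, gives uniqueness.
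\end{proof}

\end{document}
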